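\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}

\title{\bf Proportionality on Every Time Window:\\ Tight Bounds for Temporal Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proportionality axioms of temporal voting judge a sequence of $\ell$ decisions as a whole, so they allow a group to be ignored for long stretches. We ask how well a single outcome can satisfy them on every window of consecutive rounds. We show that full justified representation (FJR) cannot be approximated on all windows within any constant factor, even by a rule that knows the future and is allowed an additive error polynomial in $\ell$. The optimal factor is $\Theta(\log\ell)$, and a deterministic polynomial-time rule attains it for the stronger axiom FJR+. Extended justified representation (EJR) behaves differently: an online rule gives every group a $1-\varepsilon$ fraction of its entitlement on every window, up to an additive $O(\varepsilon^{-1}\log\ell)$. We also determine the trade-off between the two axioms. Subject to this EJR guarantee, the optimal factor for FJR is $\Theta(\varepsilon^{-1}\log\ell)$. The lower bound comes from percolation on a tree of time scales. The upper bound splits the horizon at points that balance the Proportional Approval Voting score, which reduces all windows to logarithmically many plans per round. Finally, for static preferences, the optimal purely additive loss in average satisfaction is $\Theta(\ell^{1/3})$.
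\end{abstract}

\section{Introduction}

Consider a community radio station whose listeners vote on each evening's programme. Over a decade, a proportional rule gives every like-minded group its share of the evenings. The rule may, however, deliver that share in the last three years, and someone who listens for a single winter may hear nothing she likes. The station would prefer to promise that every month, season and year is proportional in its own right, whenever it starts.

\emph{Temporal voting} models such repeated decisions. One candidate wins each round, and the voters submit approval ballots that can differ between rounds. \emph{Extended justified representation} (EJR) protects groups whose members approve a common candidate in many rounds \citep{chandak}. \emph{Full justified representation} (FJR) also protects groups whose members would use a share of the rounds to satisfy each other in turn \citep{phillips}. Recently, \citet{teh} introduced FJR+, which implies both axioms and can be satisfied in polynomial time. On the horizon as a whole, then, the stronger protection is available at no cost to the weaker one.

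We require the axioms to hold on every \emph{window}, that is, every set of consecutive rounds. Some rounding loss is then unavoidable. If three parties have one half, one third and one sixth of the voters, and the first two win once in every two and every three rounds, then the third cannot win in any round other than the first or last. This leaves open whether anything beyond rounding is lost, and leads to our main question: \emph{How much proportionality can one outcome provide on all windows at once?}

We determine the answer for FJR and FJR+ up to a constant factor. Short and long windows can ask for different uses of the same rounds, and this conflict separates FJR from EJR.

\subsection{Our Contributions}

All of the following results concern a single outcome evaluated on every window of an election with $\ell$ rounds.

\begin{itemize}
\item \textbf{FJR has no constant-factor approximation.}
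In some elections, every outcome misses FJR by a factor $\Omega(\log\ell)$ on some window, even with an additive error of $\ell^{1/25}$ (Theorem~\ref{thm:lower}).

\item \textbf{A matching polynomial-time rule.}
A deterministic rule approximates FJR+, and hence FJR, within a factor $O(\log\ell)$ and an additive $O(\log \ell)$ (Theorem~\ref{thm:upper}).

\item \textbf{The optimal trade-off with EJR.}
An online rule achieves a $1-\varepsilon$ fraction of EJR, up to an additive $O(\varepsilon^{-1}\log\ell)$. Among outcomes with this guarantee, the best possible factor for FJR is $\Theta(\varepsilon^{-1}\log\ell)$ (Theorem~\ref{thm:main}).

\item \textbf{The optimal additive loss for static preferences.}
If groups are to receive their full share on average, with no multiplicative loss, the optimal additive loss is $\Theta(\ell^{1/3})$ (Theorem~\ref{thm:static}).
\end{itemize}

\subsection{Related Work}

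Guarantees on windows go back to the \emph{bounded dry spells} of \citet{lackner}, which limit how long an individual voter can go unsatisfied; see also \citet{lacknermaly}. The closest work is that of \citet{hazon}. For ranked ballots with few distinct first choices per round, they give an online rule that represents every group on every window. They also use the three-party example above, which comes from pinwheel scheduling. For party lists, the theorem of \citet{tijdeman} gives an additive loss below two on every window. We allow arbitrary approval ballots, and know of no earlier bounds for FJR on windows.

EJR and FJR originate in committee elections and participatory budgeting \citep{aziz17,pps}. Temporal representation axioms were developed by \citet{bulteau}, \citet{chandak}, \citet{phillips} and \citet{teh}. Average satisfaction is the basis of the proportionality degree \citep{skowron}. An online rule that satisfies an axiom does so on every prefix of the rounds \citep{chandak}, but need not do so on windows that start later. \citet{banerjee} prove logarithmic bounds for proportional fairness with divisible public goods that arrive online. Their lower bounds rest on not knowing the future, whereas ours hold offline.

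Our proofs use several known tools. The analysis of local search for Proportional Approval Voting (PAV) follows \citet{aziz18} and \citet{chandak}. Certifying fairness by reciprocal utilities is standard \citep{fain,banerjee}. Splitting a window into a suffix and a prefix comes from range queries \citep{alonschieber}. Our rounding applies the method of conditional expectations \citep{raghavan} to a sum over all starting rounds, as in change-point detection \citep{roberts} and adaptive regret \citep{hazan}. The second-moment estimate in the lower bound is the usual one for percolation on trees \citep{lyons}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $H_k=\sum_{j=1}^k 1/j$, with $H_0=0$. An election has voters $N=[n]$, a set $C$ of $m$ candidates, and rounds $1,\dots,\ell$. The set of voters who approve $c$ in round $r$ is $N_r(c)$. Preferences are \emph{static} if these sets do not depend on $r$. An \emph{outcome} is a vector $\oo\in C^\ell$. For a set $R$ of rounds, $\oo_R$ is the restriction of $\oo$ to $R$, and
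$\sat_i(\oo_R)=|\{r\in R:i\in N_r(o_r)\}|$.
A \emph{window} is a nonempty interval $I=[a,b]$ of rounds. A rule is \emph{online} if its choice in round $r$ depends only on the ballots of rounds $1,\dots,r$.

A \emph{group} is a nonempty set $S\subseteq N$. Let $h_r(S)=\max_c|S\cap N_r(c)|$. The group \emph{agrees} in round $r$ if $h_r(S)=|S|$. The FJR benchmark of \citet{phillips} for a set $T$ of rounds is
\[
\mu_S(T)=\min_{R\subseteq T,\ |R|=\lfloor |T||S|/n\rfloor}\ \max_{\xx\in C^R}\ \min_{i\in S}\sat_i(\xx).
\]
This is the satisfaction that $S$ can give all of its members, whichever proportional share of $T$ it is handed.

For a window $I$ and a vector $u$ of positive numbers indexed by the voters, let
\[
\pi_I(u)=\sum_{r\in I}\ \max_{c\in C}\sum_{i\in N_r(c)}\frac1{u_i}.
\]
This quantity is nonincreasing in each $u_i$, and it is additive over disjoint windows. We write $\sat(\xx)+g$ for the vector with entries $\sat_i(\xx)+g$. The \emph{PAV score} of $\xx$ is $\Phi(\xx)=\sum_iH_{\sat_i(\xx)}$. We include the short proof of the following standard fact, since we need it in this exact form.

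\begin{lemma}\label{lem:pav}
For a window $I$ of $k$ rounds, one can compute in polynomial time a choice $\xx^I\in C^I$ with
$\pi_I(\sat(\xx^I)+1)\le(1+1/k)n\le2n$. Moreover, $\Phi(\xx)\le\Phi(\xx^I)+2n$ for every $\xx\in C^I$.
\end{lemma}

\begin{proof}
Change the winner of one round as long as this raises $\Phi$ by more than $n/k^2$. There are at most $k^2H_k$ changes. Let $\xx^I$ be the result and $u_i=\sat_i(\xx^I)$. Choosing $c$ in round $r$ would raise $\Phi$ by at least
\[
\sum_{i\in N_r(c)}\frac1{u_i+1}-\sum_{i\in N_r(x^I_r)}\frac1{u_i},
\]
so this expression is at most $n/k^2$. Maximize over $c$ and sum over $r$. Each voter contributes at most one to the subtracted sums in total, which proves the first claim. For the second, $H_a\le H_b+a/(b+1)$ gives
$\Phi(\xx)-\Phi(\xx^I)\le\sum_i\sat_i(\xx)/(u_i+1)\le\pi_I(u+1)$.
\end{proof}

\section{Proportionality on Every Window}

To evaluate an outcome on a window, we count both entitlement and satisfaction inside that window only.

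\begin{definition}
Let $I$ be a window, $\varepsilon\in[0,1]$, $\alpha>0$ and $g\ge0$. An outcome $\oo$ satisfies, on $I$,
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{$(\varepsilon,g)$-EJR} if every group $S$ that agrees in $t$ rounds of $I$ has a member $i$ with
$\sat_i(\oo_I)\ge(1-\varepsilon)t|S|/n-g$;
\item \emph{$(\alpha,g)$-FJR} if, for every $T\subseteq I$, every group $S$ has a member $i$ with
$\alpha(\sat_i(\oo_I)+g)\ge\mu_S(T)$;
\item \emph{$(\alpha,g)$-FJR+} if every group $S$ has a member $i$ with
$\alpha(\sat_i(\oo_I)+g)\ge\frac1n\sum_{r\in I}h_r(S)$.
\end{enumerate}
It satisfies $(\varepsilon,g)$-EJR \emph{on average} if the bound in (i) holds for the mean satisfaction of $S$.
\end{definition}

For $I=[\ell]$, EJR implies $(0,1)$-EJR, FJR is $(1,0)$-FJR, and the FJR+ axiom of \citet{teh} implies $(1,1)$-FJR+. Note that $(1,g)$-EJR is no restriction.

\begin{lemma}\label{lem:certificate}
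If $\pi_I(\sat(\oo_I)+g)\le\alpha n$ for some $g>0$, then $\oo$ satisfies $(\alpha,g)$-FJR+ on $I$. Also, $(\alpha,g)$-FJR+ implies $(\alpha,g)$-FJR.
\end{lemma}

\begin{proof}
With $M=\max_{i\in S}\sat_i(\oo_I)+g$, we have $\sum_{r\in I}h_r(S)/M\le\pi_I(\sat(\oo_I)+g)$. This proves the first claim. The second uses an averaging argument of \citet{teh}. Suppose $\mu_S(T)>0$, and let $q=\lfloor|T||S|/n\rfloor\ge1$. Every $q$-element set $R\subseteq T$ has $\sum_{r\in R}h_r(S)\ge|S|\mu_S(T)$. Averaging over $R$ gives
$\sum_{r\in T}h_r(S)\ge|T||S|\mu_S(T)/q\ge n\mu_S(T)$.
\end{proof}

Our main result combines the bounds proved in the next two sections.

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ such that the following holds for all sufficiently large $\ell$, all rational $\varepsilon\in[\ell^{-1/100},1]$, and all $g$ with $4+4\varepsilon^{-1}\ln\ell\le g\le\ell^{1/25}$.
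\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every election with $\ell$ rounds has an outcome, computable in polynomial time, that satisfies $(\varepsilon,g)$-EJR and $(c_1\varepsilon^{-1}\log\ell,\,g)$-FJR+ on every window.
\item Some election with $\ell$ rounds has no outcome that satisfies $(\varepsilon,g)$-EJR and $(c_2\varepsilon^{-1}\log\ell,\,g)$-FJR on every window.
\end{enumerate}
In particular, taking $\varepsilon=1$, the optimal factor for FJR alone, and for FJR+ alone, is $\Theta(\log\ell)$.
\end{theorem}

\section{A Logarithmic Lower Bound}

We construct an election with logarithmically many tiers of candidates. Each tier can serve twice as many voters per round as the previous one, but reaches most voters only over a longer stretch of time. Long windows therefore ask for high tiers. In a short window, half of the voters get nothing from these tiers, and they ask for low ones. No outcome can use all tiers often.

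\begin{theorem}\label{thm:lower}
Let $J=\lfloor(\log_2\ell)/20\rfloor\ge8$. There is an election with $\ell$ rounds in which, for all $\varepsilon\in[2^{-J/4},1]$ and $g\le2^J$, every outcome satisfying $(\varepsilon,g)$-EJR and $(\alpha,g)$-FJR on every window has $\alpha\ge J/(10^4\varepsilon)$.
\end{theorem}

For large $\ell$ we have $2^{-J/4}\le\ell^{-1/100}$ and $2^J\ge\ell^{1/25}$, so this implies Theorem~\ref{thm:main}(b).

\subsection{The Election}

A \emph{block} of height $1$, also called a \emph{leaf}, consists of $B=2^{13J}$ consecutive rounds. A block of height $h+1$ consists of $128$ consecutive blocks of height $h$. The election begins with one block of height $J$, which has $\ell_0=128^{J-1}B\le\ell$ rounds. Nobody approves anything after round $\ell_0$.

Each voter carries one bit for each block, and every possible vector of bits is carried by exactly $2^{10J}$ voters. The bits of a uniformly random voter are thus independent and fair. The \emph{level} of a voter in round $r$ is the largest $j\in\{0,\dots,J\}$ such that her bits equal $1$ for the blocks of heights $1,\dots,j$ containing $r$. Levels are constant within a leaf.

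For $0\le j<J$, let $\sigma_j=2^{j-10J}$, so that $\sigma_jn$ is an integer. For every set $Z$ of at most $\sigma_jn$ voters, there is a candidate $(j,Z)$ of \emph{tier} $j$. In each of the first $\ell_0$ rounds, it is approved by the members of $Z$ whose level is at least $j$.

\subsection{The FJR Benchmark}

FJR allows an adversary to choose which rounds a group controls. We must therefore show that high tiers are useful within every large set of rounds.

\begin{lemma}\label{lem:percolation}
Let $W$ be a block of height $d+1$, let $R\subseteq W$ satisfy $|R|\ge|W|/8$, and let $1\le j\le d$. At most $4^{j-d-1}n$ voters have level below $j$ in every round of $R$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of leaves that meet $R$, so $|\Lambda|\ge128^d/8$. Let $X$ count the leaves of $\Lambda$ in which a random voter has level at least $j$. Then $\E X=2^{-j}|\Lambda|$.

Consider two leaves, possibly equal, whose smallest common block has height $h$. If $h>j$, their events are independent. If $h\le j$, the events share $j-h+1$ bits and have joint probability $4^{-j}2^{j-h+1}$. For a fixed leaf and a fixed $h$, there are at most $128^{h-1}$ choices of the other leaf. Hence
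\[
\operatorname{Var}X\le4^{-j}|\Lambda|\sum_{h=1}^j128^{h-1}2^{j-h+1}\le4^{-j}|\Lambda|\cdot4\cdot128^{j-1}.
\]
By Chebyshev's inequality,
$\Pr[X=0]\le4\cdot128^{j-1}/|\Lambda|\le32\cdot128^{j-d-1}\le4^{j-d-1}$.
\end{proof}

\begin{lemma}\label{lem:benchmark}
If $W$ is a block of height $d+1$ and $|S|=n/4$, then $\mu_S(W)\ge\sigma_d|W|/64$.
\end{lemma}

\begin{proof}
Fix $R\subseteq W$ with $|R|=|W|/4$. We fill the rounds of $R$ in \emph{passes}, each of which gives every voter one approved winner. Suppose that at least $|W|/8$ rounds of $R$ are still unused, and let $Y\ne\varnothing$ be the set of voters not yet served in the current pass. Put $\theta_j=4^{j-d-1}$.

If $|Y|\ge2\theta_jn$ for some $j\in[d]$, take the largest such $j$. By Lemma~\ref{lem:percolation}, at least $\theta_jn$ members of $Y$ have level at least $j$ in some unused round. As $W$ has $128^d$ leaves, a single unused round works for at least
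\[
\theta_jn/128^d\ge2^{-9J}n\ge\sigma_jn
\]
of them. We use this round to serve exactly $\sigma_jn$ members of $Y$ with a candidate of tier $j$. If there is no such $j$, we use any unused round to serve $\min\{|Y|,\sigma_0n\}$ members of $Y$ with a candidate of tier $0$.

Every step of tier $j$ serves $\sigma_jn$ voters, except possibly the last step of the pass. Apart from that step, tier $d$ is used at most $1/\sigma_d$ times. A tier $j<d$ is used only when $|Y|<2\theta_{j+1}n$, and hence at most $2\theta_{j+1}/\sigma_j=2^{j-d+1}/\sigma_d$ times. A pass therefore takes at most $3/\sigma_d+1\le4/\sigma_d$ rounds. We can complete $\lfloor\sigma_d|W|/32\rfloor$ passes while leaving $|W|/8$ rounds of $R$ unused. Since $\sigma_d|W|\ge2^{3J}$, this is at least $\sigma_d|W|/64$ passes.
\end{proof}

\subsection{No Outcome Serves All Time Scales}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
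Fix an outcome with both properties. Let $\xi_j$ be the fraction of the first $\ell_0$ rounds won by candidates of tier $j$. Note that $g\le2^{-2J}\sigma_jB$ for every $j$.

\emph{FJR needs every range of tiers.}
Let $W$ be a block of height $d+1$, and let $x_j$ count its winners of tier $j$. The $n/2$ voters whose bit for $W$ is $0$ have level at most $d$ throughout $W$. Their total satisfaction in $W$ is therefore at most $n\sum_{j\le d}x_j\sigma_j$. Let $S$ consist of the $n/4$ least satisfied among them. Each member of $S$ has satisfaction at most $4\sum_{j\le d}x_j\sigma_j$. By FJR with $T=I=W$ and Lemma~\ref{lem:benchmark},
\[
\frac{\sigma_d|W|}{64}\le\alpha\Bigl(4\sum_{j\le d}x_j\sigma_j+g\Bigr).
\]
Divide by $\alpha\sigma_d|W|$ and average over all blocks of height $d+1$. This gives
\begin{equation}\label{eq:scale}
\frac1{64\alpha}\le4\sum_{j\le d}2^{j-d}\xi_j+2^{-2J}\qquad\text{for }0\le d<J.
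\end{equation}

\emph{EJR leaves few rounds for high tiers.}
Let $k=\lceil\log_2(1/\varepsilon)\rceil\le J/4+1$. We claim that
\begin{equation}\label{eq:high}
\sum_{j\ge k}\xi_j\le4\varepsilon.
\end{equation}
This is trivial if $\varepsilon\ge1/4$, so assume otherwise and fix a leaf. For $j<k$, exactly $2^{-j-1}n$ voters have level $j$ there, and any $\sigma_jn$ of them agree in every round of the leaf. By EJR, all but at most $\sigma_jn$ of these voters have satisfaction at least $(1-\varepsilon-2^{-2J})\sigma_jB$ in the leaf.

Give weight $1/(\sigma_jn)$ to each voter of level $j<k$, and weight zero to all other voters. The approvers of a candidate have total weight at most one, and total weight zero if its tier is at least $k$. The number of winners of tier below $k$ in the leaf is thus at least the total weighted satisfaction, which is at least
\[
\sum_{j<k}(2^{-j-1}-\sigma_j)(1-\varepsilon-2^{-2J})B
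\ge(1-2^{-k}-2^{k-10J}-\varepsilon-2^{-2J})B\ge(1-4\varepsilon)B.
\]
Summing over the leaves proves \eqref{eq:high}.

\emph{Combining the scales.}
There are $J-2k\ge J/4$ values of $d$ with $2k\le d<J$. When we sum $\sum_{j\le d}2^{j-d}\xi_j$ over these values, $\xi_j$ has coefficient at most $2$ if $j\ge k$, and at most $2^{-k}\le\varepsilon$ if $j<k$. By \eqref{eq:high}, the sum is at most $9\varepsilon$. Averaging \eqref{eq:scale} over these $d$ now gives
\[
\frac1{64\alpha}\le\frac{144\varepsilon}J+2^{-2J}\le\frac{145\varepsilon}J,
\]
and so $\alpha\ge J/(9280\varepsilon)$.
\end{proof}

The proof uses EJR only for groups that agree throughout a window. It uses FJR only for groups of size $n/4$, with $T$ equal to the whole window.

\section{Polynomial-Time Computation}

We first compute a small family of \emph{plans}, where a plan is a choice of winners on some window. We then mix the plans with a lottery that is fair within each round, and round the mixture deterministically. The following theorem, together with Lemma~\ref{lem:certificate}, implies Theorem~\ref{thm:main}(a).

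\begin{theorem}\label{thm:upper}
Let $\varepsilon\in(0,1]$ be rational and $g=4+4\varepsilon^{-1}\ln\ell$. One can compute in polynomial time an outcome $\oo$ that, on every window $I$, satisfies $(\varepsilon,g)$-EJR on average and
\[
\pi_I(\sat(\oo_I)+g)\le2500\,\varepsilon^{-1}H_\ell\cdot n.
\]
The EJR guarantee alone is achieved by an online polynomial-time rule.
\end{theorem}

\subsection{Few Plans Suffice for All Windows}

A natural attempt is to use the plan $\xx^I$ for every dyadic window $I$. This loses two logarithmic factors: each round is shared by about $\log\ell$ plans, and a general window splits into about $\log\ell$ dyadic pieces. We remove the second factor by choosing the cuts according to the PAV score.

\begin{lemma}\label{lem:plans}
One can compute in polynomial time a family of plans with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Each round belongs to the windows of at most $52H_\ell$ plans.
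\item Each window is a disjoint union of at most two windows $P$, each of which is a single round or satisfies $\pi_P(\sat(\xx_P)+1)\le6n$ for some plan $\xx$ whose window contains $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Measuring windows.}
Let $f^*(I)=\max_{\xx\in C^I}\Phi(\xx)/n$. This function is monotone under inclusion, is at most $H_{|I|}$, and grows by at most one when a round is added. We use the computable substitute
$f(I)=\max_{I'\subseteq I}\Phi(\xx^{I'})/n$, where $I'$ ranges over windows. It is monotone, and Lemma~\ref{lem:pav} gives
\begin{equation}\label{eq:approx}
f^*(I)-2\le\Phi(\xx^I)/n\le f(I)\le f^*(I).
\end{equation}
Define $\Psi(I)=f(I)+3H_{|I|}$, so that $0\le\Psi(I)\le4H_{|I|}$. Adding a round to a window strictly increases $\Psi$, and by less than $5$. For $s\ge2$ we have $H_s-H_{\lceil s/2\rceil}\ge1/3$. Cutting a window $I$ in the middle therefore gives two parts whose values are at most $\Psi(I)-1$.

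\emph{A balanced tree.}
Start with the root $[\ell]$. Split each node $I$ with at least two rounds into a left child $I_L$ and a right child $I_R$ that minimize $\max\{\Psi(I_L),\Psi(I_R)\}$. Then
\begin{equation}\label{eq:balance}
\max\{\Psi(I_L),\Psi(I_R)\}\le\Psi(I)-1
\quad\text{and}\quad
|\Psi(I_L)-\Psi(I_R)|\le5.
\end{equation}
The first inequality follows by comparison with the middle cut. If the second failed, the child with the larger value would have at least two rounds. Moving one of its rounds to the other child would then lower the maximum.

\emph{The plans.}
Let $I=[a,b]$ be an internal node with $I_L=[a,t_0]$. Given $t_k<b$, construct a \emph{forward plan} as follows. Begin with $\xx^{[a,t_k]}$. In rounds $t_k+1,t_k+2,\dots$, greedily add the candidate that increases the PAV score most. Stop when the total increase reaches $3n$ or round $b$ has been filled, and call the last round $t_{k+1}$. Each round adds at most $n$, so the total increase is below $4n$.

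Let $\xx$ be this plan and let $P=[a,t]$ with $t_k<t\le t_{k+1}$. We have
\begin{equation}\label{eq:prefix}
\pi_P(\sat(\xx_P)+1)\le6n.
\end{equation}
Indeed, satisfactions only grow during the extension. The rounds up to $t_k$ thus contribute at most $2n$, by Lemma~\ref{lem:pav}. Each later round contributes at most the increase in score that the greedy choice achieved in it.

Define the \emph{backward plans} of $I$ symmetrically, starting from $I_R$ and extending to the left.

\emph{Counting the plans.}
Every forward plan of $I$ except the last gains at least $3n$. For such a plan, \eqref{eq:approx} gives $f^*([a,t_{k+1}])\ge f^*([a,t_k])+1$. The number of forward plans is therefore at most
\[
1+f^*(I)-f^*(I_L)\le3+\Psi(I)-\Psi(I_L).
\]
Likewise, there are at most $3+\Psi(I)-\Psi(I_R)$ backward plans. Let $U$ be either child of $I$, and put $\Delta=\Psi(I)-\Psi(U)$. By \eqref{eq:balance}, $\Delta\ge1$ and the node $I$ has at most $11+2\Delta\le13\Delta$ plans. A round belongs only to plans of the nodes that contain it. Along the path from the root to that round, the values $\Delta$ sum to at most $4H_\ell$. This proves (i).

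\emph{Covering a window.}
Consider a window with at least two rounds and the smallest node containing it. The window consists of a suffix of that node's left child and a prefix of its right child. Given a prefix $P$ of a node, move to the left child for as long as that child contains $P$. Either we reach a single round, or we reach a node whose left child is a proper subset of $P$. In the latter case, \eqref{eq:prefix} holds for one of its forward plans. Suffixes are symmetric, which proves (ii).
\end{proof}

\subsection{Rounding on All Windows}

A \emph{fractional outcome} specifies a lottery over the candidates for each round. Let $v_{i,r}$ be the probability that voter $i$ approves the winner of round $r$, and let $V_i(I)=\sum_{r\in I}v_{i,r}$.

\begin{lemma}\label{lem:round}
Let $\lambda\in(0,1/2]$. A fractional outcome can be rounded, online and in polynomial time, to an outcome $\oo$ such that for every window $I$ the inequality
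\begin{equation}\label{eq:round}
\sat_i(\oo_I)\ge(1-\lambda)V_i(I)-2\lambda^{-1}\ln\ell
\end{equation}
holds for all but at most $n/\ell$ voters, and holds on average over every group of size at least $n/\ell$.
\end{lemma}

\begin{proof}
Let $F_{i,r}(c)=(1-\lambda)/(1-\lambda v_{i,r})$ if $i\in N_r(c)$, and $F_{i,r}(c)=1/(1-\lambda v_{i,r})$ otherwise. Under the lottery of round $r$, this factor has expectation one. Put $Z_{i,0}=0$ and
\[
Z_{i,r}=(Z_{i,r-1}+1)F_{i,r}(o_r),
\]
where $o_r$ is chosen to minimize $\sum_iZ_{i,r}$. The minimum is at most the expectation, so $\sum_iZ_{i,r}\le nr$ by induction. For rational inputs, all these numbers are rational and have polynomial length.

Unrolling the recursion gives $Z_{i,b}=\sum_{a\le b}\prod_{r=a}^bF_{i,r}(o_r)$. Fix $I=[a,b]$ and put $z_i=V_i(I)-\sat_i(\oo_I)/(1-\lambda)$. Since $1/(1-\lambda v)\ge e^{\lambda v}$ and $1-\lambda\ge e^{-\lambda/(1-\lambda)}$, we have $Z_{i,b}\ge e^{\lambda z_i}$. Hence $\sum_ie^{\lambda z_i}\le n\ell$.

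It follows that at most $n/\ell$ voters have $z_i>2\lambda^{-1}\ln\ell$. By Jensen's inequality, the mean of $z_i$ over a group of size at least $n/\ell$ is at most $2\lambda^{-1}\ln\ell$. Multiplying by $1-\lambda$ gives both claims.
\end{proof}

\subsection{The Rule}

For EJR, we use a discrete version of the Nash lottery of \citet{abm}. Apply Lemma~\ref{lem:pav} to an election consisting of $k=r^2$ copies of round $r$, and let $y_r$ be the uniform lottery over the $k$ resulting winners. Write $u_i$ for the satisfactions in this auxiliary election. If $S$ agrees in round $r$, then
\begin{equation}\label{eq:harmonic}
\sum_{i\in S}\frac1{u_i+1}\le\frac{n(k+1)}{k^2}.
\end{equation}
By the inequality between harmonic and arithmetic means, the mean of $u_i+1$ over $S$ is at least $(k-1)|S|/n$. Under $y_r$, the members of $S$ therefore approve the winner with mean probability at least $|S|/n-2/r^2$.

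\begin{center}
\begin{minipage}{0.92\linewidth}
\hrule\vspace{6pt}
\textbf{The window rule}
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item Compute the plans of Lemma~\ref{lem:plans}, and put $D=52H_\ell$.
\item In each round $r$, give probability $\varepsilon/(2D)$ to the choice of each plan containing $r$. Distribute the remaining probability, which is at least $1-\varepsilon/2$, according to $y_r$.
\item Round this fractional outcome by Lemma~\ref{lem:round} with $\lambda=\varepsilon/2$.
\end{enumerate}
\vspace{2pt}\hrule
\end{minipage}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each step takes polynomial time. Fix a window $I$.

\emph{The EJR guarantee.}
Suppose $S$ agrees in $t$ rounds of $I$. If $t|S|/n<4$, there is nothing to prove, so we may assume the opposite; in particular, $|S|\ge n/\ell$. Since $\sum_r2/r^2<4$, the mean of $V_i(I)$ over $S$ is at least $(1-\varepsilon/2)(t|S|/n-4)$. By Lemma~\ref{lem:round}, the mean satisfaction of $S$ in $I$ is at least
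\[
(1-\varepsilon/2)^2(t|S|/n-4)-4\varepsilon^{-1}\ln\ell\ge(1-\varepsilon)t|S|/n-g.
\]
This argument does not use the plans. If we omit them, the rule is online and does not need to know $\ell$.

\emph{The bound on $\pi_I$.}
Split $I$ as in Lemma~\ref{lem:plans}(ii), and let $P$ be one of the pieces. If $P$ is a single round, then $\pi_P(\sat(\oo_I)+g)\le n$. Otherwise, let $\xx$ be its plan. We have $V_i(P)\ge\frac{\varepsilon}{2D}\sat_i(\xx_P)$ for every voter. Applying \eqref{eq:round} to $P$, all but at most $n/\ell$ voters satisfy
\[
\sat_i(\oo_I)+g\ge\frac{\varepsilon}{4D}\bigl(\sat_i(\xx_P)+1\bigr).
\]
The exceptional voters contribute at most $n/\ell$ per round to $\pi_P(\sat(\oo_I)+g)$. Hence this quantity is at most $(4D/\varepsilon)\cdot6n+n$. Adding the two pieces gives
$\pi_I(\sat(\oo_I)+g)\le(48D/\varepsilon+2)n\le2500\,\varepsilon^{-1}H_\ell\,n$.
\end{proof}

The bound on $\pi_I$ also gives an approximate core in the sense of \citet{fain}. Let $\alpha=2500\,\varepsilon^{-1}H_\ell$. For every alternative $\xx\in C^I$, we have $\sum_i\sat_i(\xx)/(\sat_i(\oo_I)+g)\le\alpha n$. Every group $S$ thus has a member with $\alpha(\sat_i(\oo_I)+g)\ge\frac{|S|}n\sat_i(\xx)$.

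\section{Static Preferences}

Can we remove $\varepsilon$ from the guarantee on average satisfaction and keep a polylogarithmic additive error? The answer is no, even when preferences never change.

\begin{theorem}\label{thm:static}
Every static election with $\ell$ rounds has an outcome, computable in polynomial time, that satisfies $(0,6\ell^{1/3})$-EJR on average on every window. Conversely, for every $\ell$ there is a static election in which $(0,g)$-EJR on average on every window requires $g\ge\ell^{1/3}/256$.
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Let $L=\lceil\ell^{2/3}\rceil$. Apply Lemma~\ref{lem:pav} to $L$ rounds, obtaining winners $x_1,\dots,x_L$ and satisfactions $u_i$. We order these winners by a standard Steinitz-type argument.

Define $w_r\in\mathbb R^N$ by $w_{r,i}=\mathbf 1[i\text{ approves }x_r]-u_i/L$, and use the Euclidean norm given by $\|w\|^2=\sum_iw_i^2/(u_i+1)$. Then $\sum_rw_r=0$ and $\sum_r\|w_r\|^2\le n$. At any stage of the ordering, the unused vectors sum to the negative of the current partial sum. One of them therefore has nonpositive inner product with that sum, and we take it next. Every partial sum then has squared norm at most $n$.

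Let $\oo$ repeat this order periodically. For a window $I$, the vector with entries
$e_i=\sat_i(\oo_I)-|I|u_i/L$
is a difference of two partial sums, so $\|e\|\le2\sqrt n$.

Let $S$ be a group that agrees, and put $s=|S|/n$ and $z=sL^2/(L+1)$, so that $sL-1\le z\le sL$. By \eqref{eq:harmonic} with $k=L$, the mean of $z/(u_i+1)$ over $S$ is at most one. Put $\phi_i=\min\{1,2z/(u_i+1)\}$. Since
\[
\phi_i(u_i+1)=\min\{u_i+1,2z\}\ge2z-\frac{z^2}{u_i+1},
\]
the mean of $\phi_iu_i$ over $S$ is at least $z-1\ge sL-2$. Also, $\phi_i^2(u_i+1)\le2z$. The Cauchy--Schwarz inequality now gives
\[
\frac1{|S|}\sum_{i\in S}\sat_i(\oo_I)
\ge\frac1{|S|}\sum_{i\in S}\phi_i\Bigl(\frac{|I|}Lu_i+e_i\Bigr)
\ge s|I|-\frac{2|I|}L-\frac{\sqrt{2z|S|}\cdot2\sqrt n}{|S|}.
\]
The loss is at most $2\ell/L+\sqrt{8L}\le6\ell^{1/3}$.

\emph{Lower bound.}
Let $q$ be the largest power of two with $q\le\ell^{1/3}$, and put $L=q^2$, $\delta=1/(16q)$ and $M=\ell+\delta^{-2}$. The voters are the points $p\in\{-1,1\}^M$. For each $j\in[M]$, a \emph{coordinate candidate} is approved by $Q_j=\{p:p_j=1\}$. For each set of $(1/2-\delta)n$ voters, a \emph{set candidate} is approved by exactly that set. We show that $g\ge q/128$, and may assume $g\le q/16$. Expectations below refer to a uniformly random voter.

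First, every window of $L$ rounds has at least $q/4$ winners that are set candidates. Let $b$ be their number; we may assume $b\le L/4$. Suppose coordinate candidate $j$ wins $a_j$ times in the window, and put $X(p)=\sum_ja_jp_j$. Then $\E X^2\ge L-b\ge3L/4$ and $\E X^4\le3(\E X^2)^2$. By H\"older's inequality, $\E|X|\ge\sqrt{\E X^2/3}\ge q/2$.

As $X$ is symmetric, the $(1/2-\delta)n$ voters with the smallest values of $X$ have mean value at most $-\E|X|$. Voter $p$ has satisfaction at most $(L-b)/2+X(p)/2+b$, so the mean satisfaction of this group is at most $L/2+b/2-q/4$. The group agrees in every round, so its mean satisfaction is at least $L/2-\delta L-g\ge L/2-q/8$. Hence $b\ge q/4$.

There are at least $q$ disjoint windows of length $L$, so set candidates win at least $q^2/4$ rounds in total. Choose a set $K$ of $\delta^{-2}$ coordinates whose candidates never win, and put $Y(p)=\delta^2\sum_{j\in K}p_j$. Then $\E Y=0$ and $\E Y^2=\delta^2$. For $j\in K$, each winning coordinate candidate is approved by exactly half of $Q_j$. For a set candidate with approvers $Z$, the fraction of $Q_j$ that approves it, averaged over $j\in K$, is
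\[
\E[\mathbf 1_Z(1+Y)]\le\frac12-\delta+\frac{\E|Y|}2\le\frac12-\frac\delta2.
\]
Some $Q_j$ thus has mean satisfaction at most $\ell/2-\delta q^2/8=\ell/2-q/128$ on the window $[\ell]$. This group contains half of the voters and agrees in every round, so $g\ge q/128\ge\ell^{1/3}/256$.
\end{proof}

The lower bound depends on averaging over the group. If only one member must be satisfied, static preferences admit $(0,2)$-EJR on every window. It suffices to compute the majoritarian portioning of \citet{brill} and schedule its shares by the theorem of \citet{tijdeman}.

\section{Discussion}

EJR and FJR can both be satisfied exactly on the whole horizon, but they part ways on windows. An EJR entitlement can be met by treating each round fairly on its own, so all windows benefit from the same decisions. An FJR entitlement can depend on trades between rounds, and different windows may call for different trades. Theorem~\ref{thm:main} shows that sharing the rounds among the time scales is, up to a constant factor, the best response to this conflict.

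Several questions are not settled here. Our rule for FJR+ needs the ballots in advance, and we do not know whether an online rule can match its factor. The election in our lower bound has exponentially many voters and even more candidates, so better bounds may hold in terms of $n$ or $m$. For changing preferences, the optimal additive loss in average satisfaction lies between $\Omega(\ell^{1/3})$ and $O(\sqrt{\ell\log\ell})$, where the upper bound is Theorem~\ref{thm:upper} with $\varepsilon$ of order $\sqrt{\ln\ell/\ell}$. Finally, all of our positive results have an additive error. They do not decide whether every approval profile has a ranking all of whose prefixes satisfy EJR exactly \citep{chandak,beckerfrank}.

\end{document}
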